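\documentclass[12pt]{amsart}
\usepackage{amssymb,array}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}\newcommand{\OO}{\mathbb O}\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}\newcommand{\p}{\mathfrak p}
\newcommand{\cc}{\mathfrak c}\newcommand{\jj}{\mathfrak j}\newcommand{\uu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\Ha}{\mathcal H}\newcommand{\Gr}{\mathrm{Gr}}
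\newcommand{\diag}{\mathrm{diag}}\newcommand{\Spin}{\mathit{Spin}}

\begin{document}

\title{Cohomogeneity one manifolds with at most four isotropy summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify primitive cohomogeneity one actions on compact simply connected manifolds for which the isotropy representation of the full principal isotropy group has at most four irreducible summands. With three or fewer summands only symmetric spaces occur. With four summands there are in addition some homogeneous spaces, the Brieskorn varieties, a family of actions on the Wu manifold and ten further types of group diagrams. As a corollary, every action with at most three summands, and every non-primitive action with four, preserves a metric of non-negative sectional curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Apart from quotients of compact Lie groups, cohomogeneity one manifolds are the main source of examples with non-negative sectional curvature. K.~Grove and W.~Ziller \cite{GZ} constructed such metrics whenever both singular orbits have codimension two. On the other hand, K.~Grove, L.~Verdiani, B.~Wilking and W.~Ziller \cite{GVWZ} showed that most Brieskorn varieties, the Kervaire spheres among them, have no invariant metric of this kind. More obstructions were found in \cite{He2} and \cite{VZ}. To see which behavior is typical, one needs classifications. These exist in dimension at most seven by C.~Hoelscher \cite{Ho}, for positive Euler characteristic and classical simple groups by P.~Frank \cite{Fr}, following \cite{AP}, and for rational spheres by J.~DeVito \cite{DV}.

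C.~He \cite{He1} proposed to order the actions by the size of their family of invariant metrics. Let a compact connected Lie group $G$ act with cohomogeneity one on a compact simply connected manifold $M$. The action is described by its group diagram $H\subset\{K^-,K^+\}\subset G$, where $H$ is the principal isotropy group and $K^\pm$ are the singular ones. An invariant metric is given by a curve of $H$-invariant inner products on $\g/\h$. We therefore let
\[
s=\text{the number of irreducible real summands of $\g/\h$ under the full group $H$}.
\]
The corresponding number $s_0$ for the identity component $H_0$ satisfies $s\le s_0$. The action is \emph{primitive} if there is no equivariant map $M\to G/L$ with $L\neq G$.

The main theorem of \cite{He1} states that a primitive action with $s_0\le3$ is an isometric action on a symmetric space. That paper leaves open whether $s\le 3$ allows other manifolds. It also points out that the Kervaire spheres have four summands, and to our knowledge this case has not been classified. We answer both questions.

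\begin{thmA}
A primitive cohomogeneity one action with $s\le4$ on a compact simply connected manifold is equivalent to one of the following:
\begin{enumerate}
\item an isometric action on a compact rank one symmetric space;
\item an isometric action on a normal homogeneous space listed in Table~\ref{T1};
\item the action of $SO(2)\times SO(n)$, or of $SO(2)\times\Spin(7)$ if $n=8$, on a Brieskorn variety
\[
B^{2n-1}_d=\{z_0^d+z_1^2+\dots+z_n^2=0\}\cap S^{2n+1},\qquad n\ge3,\ d\ge1,
\]
or one of the actions $P^5$ of $S^3\times S^1$ on $SU(3)/SO(3)$ from \cite{Ho};
\item an action given by a diagram in Table~\ref{T2}.
\end{enumerate}
If $s\le3$, it is an isometric action on a rank one symmetric space, a real Grassmannian or a group $\Spin(n)$.
\end{thmA}

Conversely, every diagram in Table~\ref{T2} defines a primitive action with $s=4$ on a simply connected manifold. The actions on the groups $\Spin(n)$, and the action of $Sp(3)$ on $S^{13}$, have $s_0=3$ but are missing from the lists in \cite{He1}. Our proof does not use those lists. Part of Table~\ref{T2} is known from other classifications. Row 4 consists of normal extensions of the family $P^7_D$ of \cite{Ho}, and the actions of classical simple groups with positive Euler characteristic are covered by \cite{Fr}.

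\begin{corB}
A compact simply connected cohomogeneity one manifold with $s\le3$ has an invariant metric of non-negative sectional curvature. If $s=4$ and the action is not one of those in Table~\ref{T2}, then such a metric exists if and only if the action is not one of the above actions on $B_d^{2n-1}$ with $n\ge4$ and $d\ge3$.
\end{corB}

We do not decide the curvature question for Table~\ref{T2}. By \cite{VZ}, infinitely many manifolds in its row 4 have no invariant metric of non-negative curvature. The non-primitive part of Corollary B comes from

\begin{thmC}
If the action is non-primitive and $s\le4$, then $M=G\times_L(\widetilde N/Z)$ for a proper connected subgroup $L\subset G$. Here $\widetilde N$ is a rank one symmetric space, a real Grassmannian or a group $\Spin(n)$, a finite covering group of $L$ acts on it isometrically, and $Z$ is the kernel of the covering.
\end{thmC}

The results do not assume that the action is non-reducible. The connectedness of $G$, however, cannot be dropped from Theorem A even when $s=3$, see Remark~\ref{icos}.

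The idea of the proof is as follows. In the primitive case $\kk^-$ and $\kk^+$ generate $\g$. If they already span $\g$, then $M$ is a rank one symmetric space, whatever the value of $s$. Otherwise $\g/\kk^+$ is a representation of $K^+$ with at most three $H$-summands, one of which comes from the sphere $K^-/H$. Branching rules leave few such representations, and each of them determines $\g$. In this way no classification of homogeneous spaces with two or more summands is needed.

The paper is organized as follows. Section 2 collects facts on group diagrams and representations. Section 3 treats the case $\g=\kk^-+\kk^+$, and Section 4 the actions with a singular orbit of codimension two. Sections 5 and 6 treat the remaining primitive actions and complete the proof of Theorem A. Theorem C and Corollary B are proved in Section 7. The tables are in Appendix A.

\section{Preliminaries}

\subsection{Group diagrams}
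Actions are almost effective. Two actions are \emph{equivalent} if their effective versions are equivariantly diffeomorphic up to an isomorphism of the groups. In the proofs we may thus take $G$ to be the product of a simply connected group and a torus. We write $K^\pm/H=S^{l_\pm}$, so the singular orbits have codimension $l_\pm+1$. The following facts can be found in Section 1 of \cite{Ho}, see also \cite{GWZ}.

\begin{lem}\label{basic}
Let $M$ be compact and simply connected.
\begin{enumerate}
\item Two diagrams define the same $G$-manifold if and only if they are related by switching $K^\pm$, conjugating all groups, and conjugating one of $K^\pm$ by an element of $N(H)_0$.
\item We have $l_\pm\ge1$, and $H$ is generated by $H\cap K^-_0$ and $H\cap K_0^+$.
\item For any diagram with $l_+\ge2$ and $l_-\ge 1$ the manifold has fundamental group $\pi_1(G/K^-)$, and $H\cap K_0^+=H_0$. So in our case $K^-$ is connected, and if also $l_-\ge2$, then so are $H$ and $K^+$.
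\item An action with a fixed point is an isometric action on a rank one symmetric space.
\end{enumerate}
\end{lem}

Using a bi-invariant inner product, write $\g=\h\oplus\p=\kk^\pm\oplus\m_\pm$ and $\kk^\pm=\h\oplus\p_\pm$. Let $\nu(U)$ be the number of irreducible summands of a real $H$-module $U$, and put $s_\pm=\nu(\p_\pm)$. Thus $s=s_\pm+\nu(\m_\pm)$. Let $\cc_\pm\subset\h$ be the kernel of the action of $\kk^\pm$ on $S^{l_\pm}$. Finally, let
\[
P=\text{the orthogonal projection of $\p_-$ to $\m_+$}.
\]

\begin{lem}\label{prim}
Suppose that the action is primitive.
\begin{enumerate}
\item For every diagram of $M$, the subalgebras $\kk^\pm$ generate $\g$.
\item An element of $H$ that acts trivially on $\p_-$ and $\p_+$ acts trivially on $M$. In particular $\cc_-\cap\cc_+=0$.
\item If $\g\ne\kk^-+\kk^+$, then $P$ is not $\kk^+$-invariant. Hence $\nu(\m_\pm)\ge2$ and $s_\pm\le s-2$.
\item If $\m_+=U\oplus W$ as a $K^+$-module, with $P\subset U$ and $W\neq0$ irreducible, then $W$ occurs in $\Lambda^2U$.
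\end{enumerate}
\end{lem}

\begin{proof}
The compact connected groups $K_0^\pm$ generate a closed subgroup. It contains $K^\pm$ by Lemma~\ref{basic}(2), which proves (1). Consequently $\g$ is the sum of $\h$ and the subalgebra generated by $\p_\pm$. An element as in (2) therefore acts trivially on $\g/\h$, hence on $G/H$. (This statement is from \cite{GWZ}.) If $P$ is invariant, then $\kk^-+\kk^+=\kk^+\oplus P$ is a subalgebra, which gives (3). In (4), $\kk^+\oplus U$ cannot be a subalgebra, so $[U,U]$ projects onto $W$.
\end{proof}

\subsection{Spheres and branching rules}
We recall the effective transitive actions of compact connected groups on spheres \cite[7.13]{Be}. The isotropy irreducible ones are
\begin{equation}\label{irr}
SO(n+1)/SO(n),\qquad G_2/SU(3),\qquad \Spin(7)/G_2 .
\end{equation}
Their isotropy representations $(\so(n),\R^n)$, $n\ge 1$, $(\su(3),\R^6)$ and $(\g_2,\R^7)$ will be called \emph{tangent representations}. The actions with two isotropy summands are
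\begin{equation}\label{two}
\frac{SU(n+1)}{SU(n)}\ (n\ge2),\qquad \frac{U(n+1)}{U(n)},\qquad\frac{Sp(n+1)Sp(1)}{Sp(n)Sp(1)},\qquad\frac{\Spin(9)}{\Spin(7)},
\end{equation}
with $n\ge1$. The remaining groups $Sp(n+1)$ and $Sp(n+1)U(1)$ have at least three summands. Every connected subgroup strictly between the isotropy group and the whole group gives a Hopf fibration, with fiber $S^1$, $S^3$ or $S^7$. In \eqref{two} there is exactly one such subgroup.

For a pair $\mathfrak l\subset\n$, let $\Lambda(\lambda)$ be the set of highest weights of $\mathfrak l$ in the irreducible $\n$-module with highest weight $\lambda$. The Cartan product of two highest weight vectors for $\mathfrak l$ is again one. Hence
\begin{equation}\label{sum}
\Lambda(\lambda)+\Lambda(\mu)\subset\Lambda(\lambda+\mu),\qquad |\Lambda(\lambda+\mu)|\ge|\Lambda(\lambda)|+|\Lambda(\mu)|-1 .
\end{equation}
Branchings of small representations used below can be found in \cite{MP}.

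Let $(\n,\mathfrak l)$ be the Lie algebras of a pair in \eqref{irr}, with isotropy representation $V$ of dimension $n\ge2$. The irreducible $\n$-modules with an $\mathfrak l$-fixed vector are the spaces $\Ha_j$ of spherical harmonics of degree $j$. They are absolutely irreducible, $\Ha_1=\R\oplus V$, and $\Ha_j$ is the sum of the harmonics of degree $0,\dots,j$ on $V$. So it has at least $j+1$ summands.

\begin{lem}\label{branch}
\begin{enumerate}
\item Let $n\ge4$. An irreducible $\n$-module that contains $V$ and has at most three real $\mathfrak l$-summands is $\Ha_1$, $\Ha_2$, the adjoint module, or one of the modules of dimension $7$ and $48$ of $\spin(7)$. Every nontrivial $\g_2$-module has at least two $\su(3)$-summands.
\item If an irreducible $\n$-module restricts to a multiple of $V$, then it is $\Lambda^2_\pm\R^4$ for $\n=\so(4)$, or $\R^7$ for $\n=\spin(7)$. We denote these modules by $\widetilde V$.
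\end{enumerate}
\end{lem}

\begin{proof}
For $\so(n+1)$ use the interlacing rule. The modules containing $V$ have highest weight $(k,0,\dots)$ or $(k,\pm1,0,\dots)$ with $k\ge1$. The first kind is $\Ha_k$. The second kind has at least $2k$ summands, including $\Lambda^2V$, if $n\ge4$, and it has $k$ different summands if $n=3$.

For $\g_2$ we have $7=1+3+\bar3$ and $14=8+3+\bar3$. By \eqref{sum}, every other nontrivial module has four constituents that are pairwise neither isomorphic nor conjugate.

For $\spin(7)$, Frobenius reciprocity shows that a module containing $V$ occurs in some $\Ha_j\otimes\R^7$. Its Dynkin labels are therefore $(0,0,j)$, $(1,0,j)$ or $(0,1,j)$. We have $8=7+1$, $21=14+7$ and $48=27+14+7$. By \eqref{sum}, the modules $(0,0,3)$, $(1,0,2)$, $(0,1,1)$ and those with larger $j$ have at least four summands.
\end{proof}

\subsection{Isotropy irreducible pairs}
Let $\g=\kk\oplus\m$ be a compact Lie algebra with $\m$ irreducible under the subalgebra $\kk$. Then $\g=\g_1\oplus\g_0$ and $\kk=\kk_1\oplus\g_0$, where $\g_0$ is the kernel of $\kk$ on $\m$. The pairs $(\g_1,\kk_1)$ and their isotropy representations were classified by \'E.~Cartan and J.~Wolf, see \cite{Wo} and \cite[Chapter 7]{Be}. We only need the following extract. In it $V'$ is a tangent representation, and tensor products are outer.

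\begin{lem}\label{wolf}
\begin{enumerate}
\item[(a)] If $\m=\Ha_1\otimes V'$, the pair is $(\so(b+a),\so(b)\oplus\so(a))$ or $(\so(7),\g_2)$.
\item[(b)] If $\m=\Ha_2\otimes V'$, it is $(\su(b),\so(b))$, $(\spp(b),\so(b)\oplus\spp(1))$ or $(\mathfrak f_4,\so(3)\oplus\g_2)$.
\item[(c)] If $\kk_1$ is simple and $\m\cong\kk_1$, then $\g_1=\kk_1\oplus\kk_1$. The spin representation of $\so(9)$ gives $\mathfrak f_4$, and $S^3\C^2\otimes\C^2$ gives $(\g_2,\so(4))$. The $48$-dimensional module of $\spin(7)$ does not occur.
\item[(d)] If an ideal $\spp(n+1)$ of $\kk_1$, $n\ge1$, acts on $\m_\C$ by a multiple of the fundamental module $\C^{2n+2}$ or $\Lambda_0^{n+1}$, the pair is $(\spp(n+1+m),\spp(n+1)\oplus\spp(m))$, $(\so(5+a),\so(5)\oplus\so(a))$, $(\mathfrak f_4,\spp(3)\oplus\spp(1))$ or $(\mathfrak e_6,\spp(4))$.
\item[(e)] If $\m=\C^{n+1}\otimes\C^m$ or $\Lambda^2\C^{n+1}$ as a module of the semisimple part $\su(n+1)\oplus\su(m)$, respectively $\su(n+1)$, of $\kk_1$, the pair is $(\su(n+1+m),\mathfrak s(\uu(n+1)\oplus\uu(m)))$, $(\so(2n+2),\uu(n+1))$ or $(\g_2,\su(3))$.
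\end{enumerate}
\end{lem}

One reducible case will occur several times.

\begin{lem}\label{tilde}
Let $\kk=\n\oplus\kk'$ with $\n=\spin(7)$ or $\so(4)$, let $V'$ be a tangent representation of $\kk'$, and suppose that $\m=(\Ha_1\otimes V')\oplus\widetilde V$. Then $\kk'=\so(a)$ with $a\ge1$. Moreover, either $\g=\so(8+a)$ and $\n=\spin(7)\subset\so(8)$, or $\g=\so(4+a)\oplus\so(3)$ and $\n$ is the graph of a surjection $\so(4)\to\so(3)$.
\end{lem}

\begin{proof}
A central element of the group of $\n$ acts as $-1$ on $U=\Ha_1\otimes V'$ and trivially on $\kk\oplus\widetilde V$. So the latter is a subalgebra. It equals $\n'\oplus\kk'$, where $\n'=\n\oplus\widetilde V$ is $\so(8)$ or $\so(3)^3$ by Lemma~\ref{wolf}(a). Since $\n'$ commutes with $\kk'$, it acts on $U$ through an irreducible representation on $\Ha_1\otimes\C$ that is faithful on $\n$. Its image is therefore $\so(8)$ or $\so(4)$ with the vector representation. Now apply Lemma~\ref{wolf}(a) to $(\g,\n'\oplus\kk')$.
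\end{proof}

\section{Actions with $\g=\kk^-+\kk^+$}

The result of this section holds for every $s$. Its proof combines the bracket argument of \cite[Section 3]{He1} with a description of projective spaces as in \cite[Theorem 1.1]{Fr}.

\begin{prop}\label{fact}
A primitive action with $\g=\kk^-+\kk^+$ is an isometric action on a rank one symmetric space.
\end{prop}

\begin{proof}
Put $J=K^-\cap K^+$. The group $G$ has an open orbit in $G/K^-\times G/K^+$, so this product equals $G/J$, and $G/K^\mp=K^\pm/J$. We may assume that there is no fixed point. If $l_\pm=1$, then $H$ is finite by Lemma~\ref{prim}(2), so $G=T^2$ and $M=S^3$. Let $l_+\ge2$. Then $K^+/J=G/K^-$ is simply connected, and hence $J/H$ is connected.

If $J=H$, then $G$ acts transitively, hence linearly, on the two spheres $G/K^\pm$, and $G/H$ is their product. So $M$ is the unit sphere in the sum of two representations.

If $J\ne H$, the maps $K^\pm/H\to K^\pm/J$ are Hopf fibrations with the common fiber $J/H$, and all groups are connected. As $G/J$ has positive Euler characteristic, $J$ has maximal rank. Write $\kk^\pm=\jj\oplus E_\pm$. The $E_\pm$ are sums of root spaces for disjoint sets of roots, so $E_\pm=\m_\mp$ and $[E_-,E_+]\subset E_-\cap E_+=0$. They therefore generate commuting ideals, and $G=N_-\times N_+\times G_0$, where $N_\pm\subset K^\pm$ is simple and transitive on $S^{l_\pm}$, and $G_0\subset J$.

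The groups $J_\pm=J\cap N_\pm$ commute and are both transitive on $J/H$. So both act simply transitively modulo their kernels, and $J/H$ is the unit sphere of $\F=\C$ or $\HH$. The slice representation of $N_\pm$ is $\F^{n_\pm+1}$, and $J_\pm$ is the stabilizer of a line, on which it acts by a homomorphism $\lambda_\pm$. After choosing bases, and conjugating one representation if necessary, $(a,b,c)\in J_-\times J_+\times G_0$ acts on $J/H$ by $x\mapsto\lambda_-(a)x\lambda_+(b)^{-1}\lambda_0(c)$. Here $\lambda_0$ is a character, trivial if $\F=\HH$. This is the diagram of the linear action on the projective space of $\F^{n_-+1}\oplus\F^{n_++1}$, with $G_0$ acting by $\lambda_0$ on the first summand.
\end{proof}

\emph{In Sections 4--6 the action is primitive, $s\le4$ and $\g\ne\kk^-+\kk^+$.} Thus $s_\pm\le2$. We show that only rows of Tables~\ref{T1} and~\ref{T2} and the actions in Theorem A(3) occur.

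\section{Primitive actions with a singular orbit of codimension two}

Suppose first that $l_-=l_+=1$. By Lemma~\ref{prim}(2), $H$ is finite and acts on $\g$ through a subgroup of $\Z_2\times\Z_2$. Hence $s=\dim G$, and $G=S^3$ or $S^3\times S^1$. These actions are listed in \cite{Ho}. The primitive ones are those of $SO(3)$ on $S^4$ and $\C P^2$, with $s=3$, and those on $B^5_d$, $d$ odd, and of type $P^5$, with $s=4$.

\begin{prop}\label{circle}
If $l_-=1$ and $l_+=n\ge2$, the action is a Brieskorn action, or is in rows 2, 3, 19, 20 of Table~\ref{T1}, or in rows 1--6 of Table~\ref{T2}.
\end{prop}

\begin{proof}
Write $K=K^+$ and $\m=\m_+$. Since $K^-$ is connected, $H$ fixes $\p_-=\R X$. Hence $\cc_+=0$, and $H=H_0\Gamma$, where $\Gamma\subset\exp(\R X)$ is abelian and centralizes $H_0$. The line $P=\R x$ is fixed by $H$ but not by $K_0$.

The group $H/H_0$ is the subgroup of some order $k$ in the circle $K^-/H_0$, and $K=K_0H$. It defines a diagram if and only if
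\begin{equation}\label{adm}
H\subset N(K_0)\quad\text{and}\quad H\cap K_0=H_0 .
\end{equation}
In particular $H/H_0$ embeds in $N(K_0)/K_0$. In each case we first find the Lie algebras and then $k$.

\smallskip
\textsc{Case I: $s_+=1$.} The module $\p_+$ is isotypic under $H_0$. It is not a trivial three-dimensional $H_0$-module, as $H$ would then be abelian. So $K_0/H_0$ is one of \eqref{irr}. The $K$-module generated by $x$ is a sum of spaces $\Ha_j$, not all with $j=0$, and $\nu(\m)\le3$. This leaves four possibilities.

(i) $\m=\Ha_1$. By Lemma~\ref{wolf}(a), $(G,K_0)$ is $(\Spin(n+2),\Spin(n+1))$ or $(\Spin(7),G_2)$. The fixed space of $H_0$ in $\p$ is a line, which determines $K^-$. Since $N(K_0)/K_0=\Z_2$, we have $k\le2$. The values $k=1,2$ give the quadric and the complex projective space in rows 2 and 3 of Table~\ref{T1}.

(ii) $\m=\Ha_1\oplus\Ha_0$. The line $\Ha_0$ centralizes $\kk$ and acts on the absolutely irreducible module $\Ha_1$ by skew intertwining maps, so it is central. Thus $G$ is the product of $S^1$ and one of the groups in (i). Let $R(z)$ parametrize the circle $N(H_0)_0/H_0$ of that group. As $G/K^-$ is simply connected, $K^-/H_0=\{(z,R(z^q))\}$, and $q\ne0$ by primitivity. Condition \eqref{adm} says that $k$ divides $2q$. Replacing the factor $S^1$ by a cover or a quotient, we may assume that $k=2$ and $q=d\ge1$. This is the diagram of the action $(w,A)(z_0,z)=(w^2z_0,w^dAz)$ on $B_d^{2n+3}$, see \cite{GVWZ}. For $\Spin(7)$ we get its restriction to $S^1\times\Spin(7)$, because $\Spin(7)/SU(3)=SO(8)/SO(6)$.

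(iii) $\m=\Ha_2$. By Lemma~\ref{wolf}(b), $G=SU(m)$ and $K_0=SO(m)$ with $m=n+1$. Then $K^-=\{\diag(z^{1-m},zA):A\in SO(m-1)\}$, and such an element normalizes $K_0$ if and only if $z^{2m}=1$. If $m$ is odd, $K^-/H_0$ is parametrized by $z^2$. If $m$ is even, it is parametrized by $z$, and $z=-1$ gives an element of $K_0\setminus H_0$. In both cases \eqref{adm} says that $k$ is an odd divisor of $m$ and $H=H_0\times\Z_k$ with $\Z_k$ central. This is row 1 of Table~\ref{T2}.

(iv) $\m=\Ha_1\oplus W$, with $W$ irreducible and nontrivial under $H$. Then $x\in\Ha_1$, so $W$ occurs in $\Lambda^2\Ha_1$ by Lemma~\ref{prim}(4). The only $H$-irreducible constituents of $\Lambda^2\Ha_1$ are the modules $\widetilde V$. By Lemma~\ref{tilde}, $G=Sp(2)\times Sp(1)$ or $\Spin(9)$. Again $K^-$ is unique and $N(K_0)/K_0=\Z_2$. For $k=2$ we get rows 19 and 20 of Table~\ref{T1} with $a=1$. For $k=1$ we get rows 2 and 3 of Table~\ref{T2}.

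\smallskip
\textsc{Case II: $s_+=2$.} Now $\nu(\m)=2$, so $\m=\R x\oplus[\kk,x]$ with an irreducible second summand. Thus $K_0$ is transitive on the unit sphere of $\m$, and the stabilizer of $x$ in $\kk$ lies strictly between $\h$ and $\kk$. The unit sphere is therefore the base of a Hopf fibration $S^{2e-1}\to S^e$ with $e=2,4$ or $8$, and $K_0$ acts on $\m$ as $SO(e+1)$. By Lemma~\ref{wolf}(a),
\[
\g=\so(e+2)\oplus\g_0,\qquad\kk=\so(e+1)\oplus\g_0 .
\]

If $e=8$, then $\g_0=0$. If $e=4$, then $\g_0=\spp(1)$, since otherwise $H$ acts on the tangent space of the fiber $S^3$ through an abelian group and $s_+\ge3$. In both cases $K^-=H_0\times\Spin(2)$. The elements of $\Spin(2)$ normalizing $K_0$ form a group $\Z_4$, whose involution lies in $K_0\setminus H_0$. So $k=1$, and we obtain rows 5 and 6 of Table~\ref{T2}.

If $e=2$, then $N(K_0)/K_0=\Z_2$, so $k\le2$. If $\g_0$ were zero, $H$ would have order at most two and $s_+=3$. Hence $G=S^3\times S^3\times S^1$ and $K_0=\Delta S^3\times S^1$. As $K_0/H_0$ is a sphere, $H_0=\{(z^a,z^a,z)\}$. Here $a\neq0$, and after dividing by the ineffective kernel $a=1$. The torus $K^-$ is $H_0\times\{(z^p,z^q,1)\}$ with coprime $p\ne q$. By \eqref{adm}, $k=2$ is possible exactly when $p-q$ is odd. This is row 4 of Table~\ref{T2}.
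\end{proof}

\section{Primitive actions with two isotropy irreducible spheres}

From now on $l_\pm\ge2$, so all isotropy groups are connected.

\begin{prop}\label{oneone}
If $s_-=s_+=1$, the action is in Table~\ref{T1} or in row 7 of Table~\ref{T2}.
\end{prop}

\begin{proof}
Write $\kk^\pm=\n_\pm\oplus\cc_\pm$, $\h_\pm=\h\cap\n_\pm$ and $V_\pm=\p_\pm$. The pairs $(\n_\pm,\h_\pm)$ are as in \eqref{irr}. Since $\cc_-\cap\cc_+=0$, we have $\h=\h_-+\h_+$. So $\g$ is generated by the semisimple algebras $\n_\pm$ and is itself semisimple. We distinguish four cases according to the intersection of the ideals $\h_\pm$.

\smallskip
\textsc{Case I: $l_-=l_+=2$.} Then $H$ is a torus of dimension $1$ or $2$, contained in a maximal torus $T$. If $\g$ has $r$ positive roots, then $r+\dim T-\dim H\le s\le 4$.

Let $\dim H=1$. Then $\kk^\pm\cong\su(2)$ and $\g=\su(2)^2$ or $\su(3)$. In $\su(2)^2$ both $\kk^\pm$ are diagonals containing $\h$. They are conjugate under $T$, contrary to primitivity. In $\su(3)$ there is at most one root subalgebra containing $\h$, and the irreducible subalgebras $\so(3)$ containing $\h$ are conjugate under $T$. So one of each kind occurs, and we obtain row 10.

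Let $\dim H=2$. Then $\g$ is $\su(2)^2$, $\su(2)^3$, $\su(3)$ or $\so(5)$, and the weights of $V_\pm$ are not proportional. In the first two cases $V_\pm$ lie in complementary ideals and commute, contrary to Lemma~\ref{prim}(3). In the other two, $H=T$ and $V_\pm$ are root spaces generating $\g$. For $\su(3)$ this gives $S^7$. For $\so(5)$, a long and a short root give $S^9$, and two short roots give $\Gr_3(\R^6)$.

\smallskip
\textsc{Case II: $\h_-\cap\h_+=0$, and $\h_\pm$ are not both abelian.} Then $\kk^\pm=\n_\pm\oplus\h_\mp$. The irreducible $\kk^+$-modules containing $V_-$ are the $\Ha_j\otimes V_-$. By Lemma~\ref{prim}(3), one with $j\ge1$ occurs in $\m_+$, and $j\le2$ because $\nu(\m_+)\le3$.

Suppose that $j=2$. Then $\m_+=\Ha_2\otimes V_-$, and $G=Sp(b)$ or $F_4$ by Lemma~\ref{wolf}(b). For $Sp(b)$ we have
\[
K^+=SO(b)\cdot Sp(1),\qquad H=SO(b-1)\cdot Sp(1),\qquad K^-=H\cdot\{\diag(1,\dots,1,q)\}.
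\]
If $b$ is even, then $-I\in SO(b)\cap H$ and $K^+/H=\R P^{b-1}$. If $b$ is odd, then $\diag(1,\dots,1,-1)\in H$ and $K^-/H=\R P^3$. For $F_4$, the group $H$ is $G_2\times\Spin(2)$, and $K^-$ is the centralizer $\Spin(7)\cdot\Spin(2)\subset\Spin(9)$ of the circle. Its two factors share $-1$, so $K^-/H=\R P^7$. None of these is a sphere.

By symmetry we conclude that $\m_\pm=U_\pm\oplus W_\pm$, where $U_\pm=\Ha_1\otimes V_\mp\cong V_\mp\oplus(V_-\otimes V_+)$. The modules $W_\pm$ are isomorphic under $H$, and they are zero or $H$-irreducible. If they are zero, Lemma~\ref{wolf}(a) gives the Grassmannians in row 4.

Let $W_\pm\ne0$. Then $W_-\ne W_+$, since otherwise this space would be an ideal orthogonal to both $\kk^\pm$. So its isomorphism type occurs twice in $\p$. After switching signs, $W_+$ is isomorphic to $V_+$ or to $V_+\otimes V_-$. In particular $V_-\subset U_+$, and $W_+$ occurs in
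\[
\Lambda^2U_+=(\Lambda^2\Ha_1\otimes S^2V_-)\oplus(S^2\Ha_1\otimes\Lambda^2V_-).
\]
By Lemma~\ref{branch}(2), $W_+$ is $\widetilde V_+$ or $\widetilde V_+\otimes V_-$. In the second case the same lemma, applied to $W_-$, shows that $V_-$ is $(\so(3),\R^3)$ or $(\g_2,\R^7)$. But then $V_-$ does not occur in $S^2V_-$, and $\widetilde V_+$ does not occur in $S^2\Ha_1$, a contradiction. So $W_+=\widetilde V_+$. Lemma~\ref{tilde} determines $\g$ and $\kk^+$, and $V_-$ is the only submodule of its type in $\p$. We obtain rows 19 and 20 with $a\ge2$.

\smallskip
\textsc{Case III: $\h_-=\h_+=\so(3)$.} Here $\kk^\pm=\so(3)^2$ with $\h$ diagonal. So $\h$ projects injectively to every simple ideal $\g'$ of $\g$, and all $H$-summands of $\g$ have odd dimension. There are at most five of them.

Suppose that $\g'\ne\so(3)$. As $\g'$ is generated by the projections of $\kk^\pm$, it contains $\R^3$ at least twice. So the projection of $\h$ is not a principal subalgebra. The number of its summands in $\g'$ is the dimension of the centralizer of the associated nilpotent element. This is at least $\operatorname{rk}\g'+2$, has the parity of the rank, and equals $\operatorname{rk}\g'+2$ only in the subregular case \cite{CM}. So $\g'$ has rank $2$ or $3$, and the element is subregular. In $\su(3)$ even-dimensional summands then occur. The other possibilities are as follows, where the second line is the decomposition of the standard representation and the third that of $\g'$.
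\[
\begin{array}{c|c|c|c|c}
\so(5)&\su(4)&\so(7)&\spp(3)&\g_2\\\hline
3,1,1&3,1&5,1,1&4,2&3,3,1\\
3,3,3,1&3,3,3,5,1&3,5,5,7,1&3,3,3,5,7&3,3,3,5
\end{array}
\]
In $\so(7)$ the module $\R^3$ occurs only once. In $\so(5)$ and $\su(4)$, the circle centralizing $H$ permutes the copies of $\R^3$ in $\g'/\h$ transitively. After a conjugation, one of the projections of $\kk^\pm$ then contains the other, which is impossible. In the case of $\spp(3)$ we have $\g=\g'$. If $\kk^\pm$ is irreducible on $\C^6$, then $K^\pm=Sp(1)\times SO(3)$ and $K^\pm/H=\R P^3$. So both $\kk^\pm$ are reducible and lie in the same $\spp(2)\oplus\spp(1)$, which is again impossible.

There remain $\g=\g_2$ and $\g=\g_2\oplus\so(3)$. The projections of $\kk^\pm$ to $\g_2$ are two different subalgebras $\so(4)$ containing $\so(3)$. Each is the fixed algebra of an involution in the centralizer of $SO(3)$ in $G_2$, which is the symmetric group $\mathfrak S_3$ \cite{CM}. So the pair is unique up to conjugation, and $\g_2$ gives row 5. For $\g_2\oplus\so(3)$, each $\kk^\pm$ is the graph of one of the two surjections $\so(4)\to\so(3)$ extending the given map on $\h$. The kernel of this surjection is a long or a short root subalgebra. Two long kernels, and one long and one short kernel, give the two spaces in row 21. Two short kernels give row 7 of Table~\ref{T2}.

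Finally let $\g=\so(3)^r$ with $\h$ diagonal. Each $\kk^\pm$ corresponds to a partition of the factors into two blocks. They generate $\g$ only if the common refinement consists of single factors. If $r\le3$, this forces $\g=\kk^-+\kk^+$. Otherwise $r=4$, the partitions are $12|34$ and $13|24$, and we obtain row 6 with $n=3$.

\smallskip
\textsc{Case IV: the remaining cases.} Now $\h_\pm$ are semisimple and share a simple ideal. If they are different, we may assume that $\h_+=\so(4)$ and that $\h_-$ is $\so(3)$ or $\so(4)$.

If $\h_-=\so(3)$, then $\kk^+=\so(5)$ and $V_-=\Lambda^2_\pm\R^4$. The modules containing $V_-$ have highest weight $(k,1)$ and $3k$ summands. So $\m_+$ is the adjoint module and $\g=\spp(2)^2$. As $V_-$ occurs once in $\p$, the diagram is unique. It is row 9.

A module of $\so(5)$ or $\so(9)$ containing a half-spin representation of $\so(4)$ or $\so(8)$ has highest weight $(k+\frac12,\frac12,\dots)$ and $2k+2$ summands, so in $\m_+$ only $k=0$ occurs. We use this twice.

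If $\h_\pm$ are two different copies of $\so(4)$, then $\kk^+=\spp(2)\oplus\spp(1)$ and $\m_+=U\oplus W$ with $V_-\subset U=\HH^2$. The only $H$-irreducible constituent of $\Lambda^2U$ is $\cc_+$. If $W\ne0$, then $W\cong\cc_+$, and by symmetry also $W\cong\cc_-$, which is absurd. So $W=0$ and $\g=\spp(3)$, and we obtain $S^{13}$.

Now let $\h=\h_\pm$, so that $\kk^\pm\cong\n$ with $l_\pm=n\ge4$. If $V_-\not\cong V_+$, then $\h=\so(8)$ and $V_-$ is a half-spin module. So $V_-\subset U=\R^{16}\subset\m_+$, and $\Lambda^2U=\Lambda^2\R^9\oplus\Lambda^3\R^9$ has no $H$-irreducible constituent. Hence $\m_+=U$ and $\g=\mathfrak f_4$. The two choices of $V_-$ are interchanged by an element of $\Spin(9)$, and we obtain $S^{25}$.

It remains to treat $V_-\cong V_+=V$. Every $H$-submodule of a multiple of $\widetilde V$ is $\n$-invariant. So by Lemmas~\ref{prim}(3) and~\ref{branch} we have $\m_+=U\oplus W$, where $U$ is $\Ha_1$, $\Ha_2$, $\n$ or the $48$-dimensional module, and $W$ is zero or $H$-irreducible. If $W\neq0$, then $U=\Ha_1$ or $\n$, and either $W\cong V$ or $W$ occurs in $\Lambda^2U$. We have $\Lambda^2\Ha_1=\so(n+1)$. For the orthogonal algebras in question, $\Lambda^2\n$ consists of $\n$ and the modules with highest weight $(2,1,\pm1,0,\dots)$, which are reducible under $H$. For $\g_2$ all constituents of $\Lambda^2U$ are nontrivial, hence reducible under $H$. So $W\ne0$ only if $\n=\spin(7)$ and $W=\widetilde V$.

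Let $W=0$. By Lemma~\ref{wolf}, $(\g,\n)$ is $(\so(n+2),\so(n+1))$, $(\su(n+1),\so(n+1))$, $(\so(7),\g_2)$ or $(\n\oplus\n,\n)$. In the first two cases the circle centralizing $H$ permutes the copies of $V$ in $\p$ transitively. In the third it permutes the subalgebras $\g_2\supset\su(3)$ transitively, since these are the stabilizers of the forms $\omega\wedge e^7+\mathrm{Re}(e^{i\theta}\Omega)$. So these actions are not primitive. In the last case $\kk^-$ is the graph of a nontrivial automorphism of $\n$ fixing $\h$ pointwise. For $\so(n+1)$ there is exactly one, which gives row 6. For $\g_2$ there are two, given by the center of $SU(3)$ and interchanged by switching the factors. This gives row 7. For $\spin(7)$ there is none.

Let $W=\widetilde V$. If $U=\Ha_1$, then $\g=\so(9)$ by Lemma~\ref{tilde}. Each $\kk^\pm\cong\so(7)$ annihilates a vector in the plane fixed by $G_2$. After rotating this plane, both lie in one $\so(8)$, so the action is not primitive. If $U=\n$, then $W$ does not occur in $\Lambda^2U$, so $\kk^+\oplus U$ is a subalgebra $\so(7)^2$. One of its factors acts on $W=\R^7$, and Lemma~\ref{wolf}(a) gives $\g=\so(8)\oplus\so(7)$. The $\kk^\pm$ are the graphs of two of the three embeddings $\so(7)\to\so(8)$ extending the given one of $\g_2$. These are permuted by triality, and we obtain row 11.
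\end{proof}

\section{Primitive actions with an isotropy reducible sphere}

\begin{prop}\label{twos}
If $l_\pm\ge2$ and $s_+=2$, the action is in rows 12--18 of Table~\ref{T1} or in rows 8--10 of Table~\ref{T2}.
\end{prop}

\begin{proof}
Write $K=K^+$ and $\m=\m_+$. Then $\nu(\m)=2$ and $P$ is irreducible. The sphere $K/H$ is one of \eqref{two}. Let $J$ be its intermediate subgroup, so that $K/J=\F P^n$ with $\F=\C$, $\HH$ or $\OO$. Let $N=SU(n+1)$, $Sp(n+1)$ or $\Spin(9)$ be the simple normal subgroup that is transitive on $K/H$. Write $\kk=\n\oplus\kk'=\jj\oplus E_+$. There are two types.
\begin{enumerate}
\item[(I)] $s_-=1$. Put $E_-=\p_-$. Then $H$ acts on $P\cong E_-$ by a tangent representation of dimension at least two.
\item[(II)] $s_-=2$. As $P$ is irreducible, $\kk^-\cap\kk^+$ is strictly larger than $\h$, so it is the intermediate subalgebra of both spheres. Thus $\kk^-=\jj\oplus E_-$, and $P=E_-$ is $J$-invariant. According to $\F$, the group $H$ acts on $P$ as $SU(m)$ or $U(m)$ on $\C^m$, as $Sp(m)Sp(1)$ on $\HH^m$, or as $\Spin(7)$ on $\R^8$. In the last two cases the factor that acts on $\jj/\h$ acts nontrivially on $P$.
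\end{enumerate}
We call these representations \emph{admissible}.

Since $K=NH$ and $P$ is not $K$-invariant, $N$ acts nontrivially on some irreducible $K$-summand $U$ of $\m$. Either $U=\m$, or $\m=U\oplus U'$ and $P\cong U\cong U'$ as $H$-modules. So $P$ is always isomorphic to a summand of $U$. Let $A\otimes B$ be an irreducible constituent of $U_\C$ under $\n\oplus\kk'$. When $\m$ is irreducible we write $\g=\g_1\oplus\g_0$ as in Lemma~\ref{wolf}. Then $\g_0\subset\kk'$, and $\g_0\cap\cc_+=0$ by almost effectiveness.

\smallskip
\textsc{Step 1: the orthogonal pairs do not occur.} Suppose that $(\g_1,\kk_1)=(\so(e+1+a),\so(e+1)\oplus\so(a))$, where $N=\Spin(e+1)$ with $e=2,4,8$, and $\so(a)\subset\h$. If $a\ge2$, then $-1\in\Spin(a)\subset H$. But $-1\in N$ acts on $K/H$ as the antipodal map, a contradiction.

If $a=1$, then $E_-\cong E_+$ and $\p$ contains $E_+$ twice. For $e=4,8$ the circle centralizing $J$ permutes the copies of $E_+$ transitively. For $e=2$, the space $E_-$ generates a three-dimensional subalgebra of $\g_1=\so(3)^2$ containing the diagonal line $\jj\cap\g_1$. This subalgebra is a diagonal, so it is conjugate to $\n$ under the maximal torus containing $J$. In all cases we can arrange that $E_-=E_+$. Then $\kk^-\subset\kk^+$, a contradiction.

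\smallskip
\textsc{Step 2: $\F=\OO$.} Under $\Spin(7)$, the fundamental modules of $\Spin(9)$ other than $\R^9=\R\oplus\R^8$ have at least three different constituents, all self-dual. By \eqref{sum}, $A=\C^9$. So $\m=\R^9\otimes B'$ for a real $\kk'$-module $B'$, and $P\cong B'$ or $\R^8\otimes B'$. As $P$ is admissible, $B'$ is a tangent representation, possibly $\R$. Lemma~\ref{wolf}(a) and Step 1 exclude this case.

\smallskip
\textsc{Step 3: $\F=\HH$.} Under $Sp(n)\times Sp(1)$, the fundamental module $\Lambda_0^j$ of $N$ splits as $\Lambda^j_0\oplus(\Lambda_0^{j-1}\otimes\C^2)\oplus\Lambda_0^{j-2}$, and all constituents are self-dual. By \eqref{sum}, $A=\C^{2n+2}$ or $\Lambda_0^{n+1}$. So $U=\m$, and its two $J$-summands are irreducible under $H$. The ideal $\spp(1)\subset\kk'$ that acts on the sphere must act trivially on $B$. Otherwise the summand involving $\C^2$ would split under the diagonal $Sp(1)\subset H$. Hence $\g_0=\spp(1)$.

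Apply Lemma~\ref{wolf}(d). Step 1 excludes $\so(5+a)$. For $\mathfrak f_4$ the two summands are $5\otimes2\otimes2$ and $4\otimes1\otimes2$, with the diagonal $Sp(1)$ in the middle. For $\mathfrak e_6$ they are $\Lambda_0^3\otimes\C^2$ and $\Lambda^2_0$ of $Sp(3)\times Sp(1)$. None of these is admissible. So
\[
G=Sp(n+1+m)\times Sp(1),\qquad H=Sp(n)\cdot\Delta Sp(1)\cdot Sp(m),
\]
and the four summands of $\p$ are inequivalent. If $E_-=\HH\otimes_\HH\HH^m$, it generates $\spp(m+1)$, and we obtain row 14. If $E_-=\HH^n\otimes_\HH\HH^m$, then $\Delta Sp(1)$ acts trivially on it. So we are in type (I) with $n=m=1$, and we obtain row 13.

\smallskip
\textsc{Step 4: $\F=\C$, determination of $\m$.} If $A$ has highest weight $\sum a_i\omega_i$, its restriction to $U(n)$ is multiplicity free with $\prod(a_i+1)$ constituents.

Suppose first that $A\otimes B$ is of real type. Then $A$ is self-dual, and conjugation has at most two orbits on these constituents. If $a_i\ne0$ for some $i\ne n+1-i$, there are either more than four constituents, or four of which two are self-dual. Both are impossible. So $n+1=2r$ and $A$ has highest weight $k\omega_r$ with $k\le3$. If $r\ge2$, then $SU(2r-1)$ acts on $P$ with highest weight $i\omega_{r-1}+(k-i)\omega_r$ for some $i$. This is admissible only if $r=2$, $k=1$ and $B$ is trivial. There remain three possibilities.

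(i) $k=1$ and $r\le2$. Then $U$ is $H$-irreducible, so $\m=U\oplus U'$ with $U'\cong U\cong P$. We claim that $N$ acts nontrivially on $U'$. For $r=2$ this holds because $SU(3)\subset H$ does. For $r=1$, the module $P\cong B$ is quaternionic under the semisimple part of $H$. So we are in type (II), and $U'\cong U$ even as $J$-modules, which proves the claim. Hence $U'$ is also of type (i), and a central element of $N$ acts as $-1$ on $\m$. Thus $(\g,\kk)$ is a symmetric pair. But in a symmetric pair a simple ideal of $\kk$ acts nontrivially on only one irreducible summand of $\m$, a contradiction.

(ii) $r=1$ and $k=2$. Then $\m=\R^3\otimes B'$ with $B'$ absolutely irreducible, and $P\cong B'$ or $\R^2\otimes B'$. Admissibility shows that $B'$ is a tangent representation of a semisimple or zero algebra. Lemma~\ref{wolf}(a) and Step 1 exclude this.

(iii) $r=1$ and $k=3$. Then $P\cong B$ is quaternionic, so $B=\C^2$ and $(\g_1,\kk_1)=(\g_2,\so(4))$. The element $-1\in N$ lies in the other factor $SU(2)\subset H$ of $SO(4)$, a contradiction as in Step 1.

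So $A\otimes B$ is not of real type, and it is isomorphic to $U$ as a real module. Hence $A=\Lambda^j\C^{n+1}$ and $U=\m$, and we may assume that $2j\le n+1$. Up to characters, the two summands are $\Lambda^{j-1}\C^n\otimes B$ and $\Lambda^j\C^n\otimes B$. An admissible representation with an invariant complex structure is here a standard representation of $SU(m)$ or $U(m)$. Therefore $\m=\C^{n+1}\otimes\C^m$, or $\m=\Lambda^2\C^{n+1}$ with $n\ge3$. By Lemma~\ref{wolf}(e), $G=G_1$ or $G_1\times S^1$, where $G_1=SU(n+1+m)$, $\Spin(2n+2)$ or $G_2$.

In the case of $G_2$ we have $\m=\C^3$, and $\nu(\m)=2$ forces $H$ to project onto $U(2)\subset SU(3)$. The four summands of $\p$ are then inequivalent, so $E_-$ is one of the two summands of $\m$. The larger one generates $\g_2$, which is impossible. The smaller one generates a short root subalgebra $\su(2)$. Its group is transitive on $K^-/H$ and meets the long root group $SU(2)\subset H$ in $\{\pm1\}$. So $K^-/H=\R P^3$, and $G_2$ is excluded.

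\smallskip
\textsc{Step 5: $\F=\C$, the diagrams.} The group $J_1=J\cap G_1$ is $S(U(n)U(1)U(m))$ or the preimage of $U(n)\times SO(2)$, and $\g/\jj$ consists of three inequivalent $J$-modules. We have $H=\ker\chi$ for a character $\chi$ of $J$. If $G=G_1\times S^1$, then $\chi$ is nontrivial on $S^1$, and in the effective version $H$ is the graph of a character of $J_1$. So in both cases it suffices to find $\kk^-$ and $\chi_1=\chi|_{J_1}$. If $\gamma$ is a root in $E_+$, then $K/H$ is a lens space with fundamental group of order $|\chi_1(\gamma^\vee)|$. So $\chi_1(\gamma^\vee)=\pm1$. In type (II) the same holds for the roots in $E_-$.

In type (II), $E_-$ is one of the two summands of $\m$, and $K^-/J$ is a complex projective space. For $SU(n+1+m)$, the summand $\C^m$ always qualifies, and $\C^n\otimes\C^m$ qualifies if $n=1$ or $m=1$. For $\Spin(2n+2)$, the summand $\C^n$ always qualifies, and $\Lambda^2\C^n$ only for $n=3$, where triality interchanges the two. So up to automorphisms, $K^\pm\cap G_1$ are the Levi subgroups $L_i$ and $L_j$ obtained by deleting a simple root $\alpha_i$ or $\alpha_j$, where
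\begin{equation}\label{triples}
(G_1;i,j)=(A_r;i,i+1),\qquad(A_r;1,r),\ r\ge3,\qquad(D_r;r-1,r),\ r\ge4 .
\end{equation}
Up to sign, $\chi_1=\omega_i\pm\omega_j$. The character $\omega_i-\omega_j$ gives rows 16, 17, 18 of Table~\ref{T1}. (These are among the horospherical varieties of B.~Pasquier \cite{Pa}.) The character $\omega_i+\omega_j$ gives rows 8, 9, 10 of Table~\ref{T2}.

In type (I), $E_-$ is $\C^3$ with $\kk^-=\g_2\oplus\cc_-$, or $\C$ with $\kk^-=\su(2)\oplus\cc_-$. In the first case $\su(3)\subset\g_2$ is a simple ideal of $\jj$. For $G_1=SU(n+1+m)$ this is impossible, since all $\g_2$-modules are self-dual. So $G_1=\Spin(8)$. Then $\cc_-$ centralizes $\g_2$, so it is central in $\g$ and hence zero. But $\h$ has codimension one in $\jj\supset\uu(3)\oplus\uu(1)$, a contradiction.

In the second case $\m$ has a two-dimensional summand, so $G_1=SU(n+2)$. The subalgebra generated by $E_-$ is a root subalgebra, or $n=1$ and it is an irreducible $\so(3)$. For a root subalgebra, $\chi_1$ vanishes on its coroot. This determines $\chi_1$ up to sign, and we obtain row 15. For $\so(3)$, the algebra $\cc_-$ is again central and hence zero. So $G=SU(3)$ and $H=\{\diag(z,1,\bar z)\}$. The subgroup $K^-=SO(3)$ is unique up to conjugation by the maximal torus, and its Weyl group interchanges the two choices of $K^+=U(2)$. This is row 12.
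\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{fact} we may assume that $\g\ne\kk^-+\kk^+$, so that $s_\pm\le2$. The remaining cases are covered by Section 4 and Propositions~\ref{oneone} and~\ref{twos}. The decompositions found there show that $s=3$ occurs only in rows 1--7 of Table~\ref{T1}.

For the converse statement about Table~\ref{T2}, the proofs above show that $K^\pm/H$ are spheres and that $s=4$. In each row $G/K^-$ is simply connected, $N(H)_0$ normalizes $K^-$, and $\kk^\pm$ generate $\g$. By Lemma~\ref{basic}, $M$ is simply connected and the action is primitive.
\end{proof}

\begin{rem}\label{icos}
Theorem A fails for disconnected $G$. Let $I^*$ be the binary icosahedral group. Its two representations on $\C^2$ have isomorphic third symmetric powers, so $I^*$ lies in two different irreducible subgroups $Sp(1)_\pm\subset Sp(2)$. Put $G=Sp(2)\times I^*$, $K^\pm=Sp(1)_\pm\times I^*$ and $H=\Delta I^*$. Then $K^\pm/H=S^3$, and $\g=3\oplus3'\oplus4$ gives $s=3$. The action is primitive, since $K^\pm$ generate $G$ and $N(H)$ is finite. As an $Sp(2)$-manifold, $M$ is an $S^4$-bundle with a section over the Berger space $Sp(2)/Sp(1)$. So it is simply connected with $\pi_3(M)=\Z_{10}$, whereas $\pi_3$ of a compact symmetric space has no $5$-torsion.
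\end{rem}

\section{Non-primitive actions and non-negative curvature}

\begin{proof}[Proof of Theorem C]
Choose an equivariant map $M\to G/L$ with $\dim L$ minimal. As $M$ is simply connected, we may take $L$ connected. Then $M=G\times_LN$, where the fiber $N$ has a diagram $H\subset\{K^\pm\}\subset L$ that also describes $M$. The action of $L$ on $N$ is primitive by minimality, and it has at most $s-1\le3$ summands.

The principal $L$-bundle $G\times N\to M$ shows that $\pi_1(L)\to\pi_1(N)$ is surjective. This map kills the images of $\pi_1(K_0^\pm)$, because $K^\pm$ have fixed points in $N$. By Lemma~\ref{basic}(2) the groups $K_0^\pm$ generate $L$, so these images generate a subgroup of finite index. Hence $Z=\pi_1(N)$ is finite, and the lifts of the elements of $L$ to the universal cover $\widetilde N$ form a connected covering group $\widetilde L\to L$ with kernel $Z$.

The principal isotropy group of $\widetilde L$ maps isomorphically onto $H$, so the number of summands is unchanged. An equivariant map $\widetilde N\to\widetilde L/L'$ would descend to $N\to\widetilde L/L'Z$, so the action on $\widetilde N$ is primitive. Now apply Theorem A, after dividing by the ineffective kernel.
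\end{proof}

\begin{proof}[Proof of Corollary B]
In the non-primitive case the symmetric metric of $\widetilde N$ descends to $N$. Then $G\times_LN$ has an invariant metric of non-negative curvature by O'Neill's formula. In cases (1) and (2) of Theorem A we use the normal homogeneous metric. The five-dimensional manifolds in case (3) have singular orbits of codimension two, so \cite{GZ} applies. The manifolds $B^{2n-1}_1=S^{2n-1}$ and $B_2^{2n-1}=SO(n+1)/SO(n-1)$ are normal homogeneous, and the actions on them are isometric.

For $n\ge4$ and $d\ge3$ there is no $SO(2)\times SO(n)$-invariant metric of non-negative curvature on $B^{2n-1}_d$, by \cite{GVWZ}. Suppose that $B_d^{15}$ had one invariant under $SO(2)\times\Spin(7)$. The subgroup $SU(2)\subset SU(3)=H_0$ fixes a subspace $\R^4\subset\R^8$, on which its centralizer in $\Spin(7)$ acts as $SO(4)$. Its fixed point set is thus a totally geodesic $B_d^7$ with an $SO(2)\times SO(4)$-invariant metric, a contradiction.
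\end{proof}

\appendix
\section{Collection of tables}

In Table~\ref{T1} the real Grassmannians are oriented. The spheres are the unit spheres in isotropy representations of rank two symmetric spaces. In rows 6, 7 and 11 the two factors act from the left and from the right, and in row 11 $\Spin(7)$ is the isotropy group of $S^{15}$. In row 10 the action is $A\mapsto gAg^T$. In rows 19 and 21 the factor $SO(3)$ acts from the right, through the normalizer of the isotropy group. All other actions are by left translations. The diagrams are obtained from the fact that $G$ on $\widehat G/L$ and $L$ on $\widehat G/G$ have isomorphic isotropy groups, see also \cite{GWZ} and \cite{Ko}. In the rows marked $*$, the group $G$ may be enlarged by the circle of isometries centralizing it.

\begin{table}[!ht]
\footnotesize
\begin{tabular}{|r|l|l|l|l|l|}
\hline
&$M$&$G$&$l_-,l_+$&$s$&\\\hline\hline
1&$S^4,\ S^7,\ S^{13},\ S^{25}$&$SO(3),\ SU(3),\ Sp(3),\ F_4$&$l_\pm=1,2,4,8$&3&\\
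2&$\C P^{n+1}$, $\Gr_2(\R^{n+3})$&$SO(n+2)$&$1,n$&3&$n\ge2$, and $\C P^2$\\
3&$\C P^7$, $\Gr_2(\R^9)$&$\Spin(7)$&$1,6$&3&\\
4&$\Gr_{a+1}(\R^{a+b+2})$&$SO(a+b+1)$&$a,b$&3&$a,b\ge2$\\
5&$\Gr_3(\R^7)$&$G_2$&$3,3$&3&\\
6&$\Spin(n+2)$&$\Spin(n+1)^2$&$n,n$&3&$n\ge3$\\
7&$\Spin(7)$&$G_2\times G_2$&$6,6$&3&\\\hline
8&$S^9$&$SO(5)$&$2,2$&4&\\
9&$S^{15}$&$Sp(2)\times Sp(2)$&$3,4$&4&\\
10&$SU(3)$&$SU(3)$&$2,2$&4&\\
11&$\Spin(9)$&$\Spin(8)\times\Spin(7)$&$7,7$&4&\\
12&$G_2/SO(4)$&$SU(3)$&$2,3$&4&\\
13&$\OO P^2$&$Sp(3)\times Sp(1)$&$4,7$&4&\\
14&$\Gr_{n+1}(\HH^{n+m+2})$&$Sp(n+m+1)\times Sp(1)$&$4m+3,4n+3$&4&$n,m\ge1$\\
$*$15&$\HH P^{n+1}$&$SU(n+2)$&$2,2n+1$&4&$n\ge1$\\
$*$16&$\Gr_{n+1}(\C^{n+m+2})$&$SU(n+m+1)$&$2m+1,2n+1$&4&$n,m\ge1$\\
$*$17&$\Gr_2(\R^{2r+2})$&$SU(r+1)$&$2r-1,2r-1$&4&$r\ge3$\\
$*$18&$SO(2r+2)/U(r+1)$&$SO(2r)$&$2r-1,2r-1$&4&$r\ge4$\\\hline
19&$SO(a+5)/SU(2)SO(a+1)$&$SO(a+4)\times SO(3)$&$a,3$&4&$a\ge1$\\
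20&$SO(a+9)/\Spin(7)SO(a+1)$&$SO(a+8)$&$a,7$&4&$a\ge1$\\
21&$SO(7)/SO(4)$,&$G_2\times SO(3)$&$3,3$&4&\\
&$SO(7)/SO(3)SU(2)$&&&&\\\hline
\end{tabular}
\smallskip
\caption{Primitive actions on normal homogeneous spaces with $s\le 4$ and $\g\ne\kk^-+\kk^+$, other than those in Theorem A(3). By exception, $s=4$ in row 4 if $a=b=2$ and in row 6 if $n=4$.}\label{T1}
\end{table}

Table~\ref{T2} uses the following conventions.
\begin{itemize}
\item In row 1, $m\ge3$, $k$ is an odd divisor of $m$, and $\Z_k$ is central.
\item In rows 3 and 6, $\Spin(7)\subset\Spin(8)$ is embedded by the spin representation.
\item In row 4, $p\ne q$ are coprime and $C=\{(z^p,z^q,1):z^k=1\}$, where $k=1$, or $k=2$ and $p-q$ is odd.
\item In row 7, $SO(4)_\pm\subset G_2$ are two different subgroups containing $SO(3)$. The homomorphisms $\rho_\pm:SO(4)_\pm\to SO(3)$ are the identity on this $SO(3)$, and their kernels are short root subgroups.
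\item In rows 8--10, $L_i$ and $\omega_i$ are as in \eqref{triples}, and $H$ is the graph of $\omega_i+\omega_j:L_i\cap L_j\to S^1$. In row 8, $1\le i<r$; in row 9, $r\ge3$; in row 10, $r\ge4$. Theorem A(4) includes the restrictions of these actions to the simple factor. They have the same orbits, but need not be primitive or have $s=4$.
\end{itemize}

\begin{table}[!ht]
\footnotesize
\begin{tabular}{|r|l|l|l|l|}
\hline
&$G$&$K^-$&$K^+$&$H$\\\hline\hline
1&$SU(m)$&$\{\diag(z^{1-m},z,\dots,z)\}\cdot H$&$SO(m)\times\Z_k$&$SO(m-1)\times\Z_k$\\
2&$Sp(2)\times Sp(1)$&$SO(2)\cdot H$&$\{(\diag(x,y),y)\}$&$\{(\diag(y,y),y)\}$\\
3&$\Spin(9)$&$\Spin(2)\times H$&$\Spin(7)$&$G_2$\\
4&$S^3\times S^3\times S^1$&$\{(z^p,z^q,1)\}\cdot H$&$(\Delta S^3\times S^1)\cdot C$&$\{(z,z,z)\}\cdot C$\\
5&$\Spin(6)\times Sp(1)$&$\Spin(2)\times H$&$\Spin(5)\times Sp(1)$&$Sp(1)\times\Delta Sp(1)$\\
6&$\Spin(10)$&$\Spin(2)\times H$&$\Spin(9)$&$\Spin(7)$\\\hline
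7&$G_2\times SO(3)$&graph of $\rho_-$&graph of $\rho_+$&$\Delta SO(3)$\\\hline
8&$SU(r+1)\times S^1$&$L_i\times S^1$&$L_{i+1}\times S^1$&graph of $\omega_i+\omega_{i+1}$\\
9&$SU(r+1)\times S^1$&$L_1\times S^1$&$L_r\times S^1$&graph of $\omega_1+\omega_r$\\
10&$\Spin(2r)\times S^1$&$L_{r-1}\times S^1$&$L_r\times S^1$&graph of $\omega_{r-1}+\omega_r$\\\hline
\end{tabular}
\smallskip
\caption{The remaining primitive actions with $s=4$.}\label{T2}
\end{table}

\end{document}
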